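\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\ind}{ind}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title[Schr\"odinger--Newton problem]{Global uniqueness and clustered positive solutions for the Schr\"odinger--Newton problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger--Newton problem
\[
-\e^2\Delta u+V(x)u=\frac{1}{8\pi\e^2}\Big(\int_{\R^3}\frac{u^2(y)}{|x-y|}dy\Big)u,\quad x\in\R^3,
\]
for small $\e$. If $V$ increases along the rays from a nondegenerate minimum and satisfies a condition at infinity, we prove that there is exactly one positive solution. No symmetry, concentration or energy bound is assumed. For solutions concentrating at nondegenerate critical points we allow several peaks at the same point, and we decide in every case whether there is no solution, exactly one, or more than one. The proofs use a universal bound, moving planes with an exponentially small error, and a $C^2$ expansion of the reduced energy.
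\end{abstract}
\maketitle

\section{Introduction and main results}

The Schr\"odinger--Newton system couples a wave function $u$ to the gravitational potential $\psi$ of its own density. Penrose \cite{Pen} proposed it in connection with state reduction, and the same equations occur in polaron theory and in Choquard's plasma model \cite{Lieb}. In suitable units it reads
\[
\e^2\Delta u-V(x)u+\psi u=0,\qquad \e^2\Delta\psi+\tfrac12u^2=0\qquad\text{in }\R^3,
\]
where $V$ is an external potential. Eliminating $\psi$ gives
\begin{equation}\label{eq}
-\e^2\Delta u+V(x)u=\e^{-2}\Phi[u^2]u,\qquad \Phi[f](x):=\frac1{8\pi}\int_{\R^3}\frac{f(y)}{|x-y|}dy.
\end{equation}
Solutions are always taken in $H^1(\R^3)$. For constant potentials, uniqueness is due to Lieb \cite{Lieb} and Ma--Zhao \cite{MZ}, and nondegeneracy to Lenzmann \cite{Len} and Wei--Winter \cite{WW}. See \cite{FLZ} for a recent extension to other Choquard equations.

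\smallskip
\noindent\textbf{Theorem A.} (\cite{Len,Lieb,MZ,WW}) \emph{For $\lambda>0$, the positive $H^1$ solutions of $-\Delta u+\lambda u=\Phi[u^2]u$ are the translates of one radial function $Q_\lambda=\lambda Q_1(\sqrt\lambda\,\cdot)$. It is smooth and decays exponentially together with its derivatives. It is the ground state, so that the linearized operator has Morse index one. The kernel of this operator is spanned by $\partial_1Q_\lambda,\partial_2Q_\lambda,\partial_3Q_\lambda$.}
\smallskip

For nonconstant $V$ and small $\e$, Wei and Winter \cite{WW} constructed solutions with one peak at each of $k$ distinct nondegenerate critical points. They also found solutions with $k$ peaks approaching a single local maximum. Other existence results are in \cite{CSS,MV,Sec}. Luo, Peng and Wang \cite{LPW} proved that two families of positive solutions which concentrate at the same $k$ \emph{distinct} nondegenerate critical points, with one peak at each, coincide for small $\e$. Guo and Xie \cite{GX} then proved the nondegeneracy of peak solutions. Guo, Luo, Wang and Yang \cite{GLWY} obtained local uniqueness of normalized single-peak solutions at non-isolated critical points. Recent index formulas and counts for related problems \cite{DFGX,Guo} also concern distinct concentration points.

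These uniqueness theorems compare solutions whose shape is prescribed, and they do not allow two peaks to approach each other. To our knowledge, neither restriction has been removed for \eqref{eq}. This paper deals with both.

Throughout, $V\in C^1(\R^3)$ is bounded and $V_0:=\inf V>0$. A critical point $a$ is nondegenerate if $V$ is $C^2$ near $a$ and $\det D^2V(a)\ne0$. Its index $\ind(a)$ is the number of negative eigenvalues of $D^2V(a)$. We write
\[
U_a=Q_{V(a)},\qquad m(a)=\int U_a^2,\qquad \|u\|_\e^2=\int(\e^2|\nabla u|^2+Vu^2).
\]
The global results use the following condition at infinity.

\smallskip
\noindent\textbf{(V)} \emph{There are $c_0\in(0,1]$ and $\alpha,r_0>0$ such that, for $|x|\ge r_0$,}
\[
x\cdot\nabla V(x)\ge c_0|x||\nabla V(x)|,\qquad e^{-\alpha|x|}\le|\nabla V(x)|\le e^{\alpha|x|}.
\]
Up to a change of constants, (V) does not depend on the choice of origin.

\smallskip
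\noindent\textbf{Definition A.} \emph{Let $\ba=(a_1,\dots,a_k)\in(\R^3)^k$, with repetitions allowed. A family or sequence $u_\e$, $\e\to0$, concentrates at $\ba$ if $\e^{-3}\int fu_\e^2\to\sum_jm(a_j)f(a_j)$ for every bounded continuous $f$.}
\smallskip

The solutions considered in \cite{LPW} concentrate in this sense, by \cite[Proposition 2.1]{LPW}. Our first theorem makes no assumption on the solution beyond positivity.

\begin{Thm}\label{T1}
Assume \textup{(V)}. Let $a$ be a nondegenerate critical point of $V$ such that $(x-a)\cdot\nabla V(x)>0$ for all $x\ne a$. Then for small $\e$ problem \eqref{eq} has exactly one positive solution. It concentrates at $a$, is nondegenerate and has Morse index one.
\end{Thm}

An example is $V(x)=2-(1+Ax\cdot x)^{-1}$ with any positive definite matrix $A$.

Given nondegenerate critical points $a_1,\dots,a_k$, put $m_j=m(a_j)$ and $H_j=D^2V(a_j)$. Let $Y$ be the set of $y\in(\R^3)^k$ with $y_i\neq y_j$ whenever $i\ne j$ and $a_i=a_j$. On $Y$ define
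\begin{equation}\label{F}
\F(y)=\frac14\sum_{j=1}^km_jH_jy_j\cdot y_j-\frac1{16\pi}\sum_{i<j,\ a_i=a_j}\frac{m_im_j}{|y_i-y_j|}.
\end{equation}

\begin{Thm}\label{T2}
Let $a_1,\dots,a_k$, $k\ge1$, be nondegenerate critical points of $V$, not necessarily distinct.
\begin{enumerate}
\item If a local minimum point is repeated in $\ba$, then no sequence of positive solutions of \eqref{eq} concentrates at $\ba$.
\item If every repeated point has index one, then a family $u_{\e,\ba}$ of positive solutions concentrates at $\ba$, and every sequence of positive solutions concentrating at $\ba$ coincides with it for small $\e$. The solution $u_{\e,\ba}$ is nondegenerate, with Morse index $k+\sum_{j=1}^k\ind(a_j)$.
\item In all other cases there are two families of positive solutions which concentrate at $\ba$ and differ for every small $\e$.
\end{enumerate}
Furthermore, every sequence of positive solutions concentrating at $\ba$ has a subsequence with
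\begin{equation}\label{form}
\Big\|u_\e-\sum_{j=1}^kU_{a_j}\Big(\frac{\cdot-x_{j,\e}}\e\Big)\Big\|_\e=o(\e^{3/2}),\qquad x_{j,\e}=a_j+\e^{1/3}\big(y_j+o(1)\big),
\end{equation}
where $y\in Y$ is a critical point of $\F$. For each nondegenerate critical point $y$ of $\F$ there is a family satisfying \eqref{form}, unique in the sense of \textup{(2)}. Its members are nondegenerate, with Morse index $k+\ind D^2\F(y)$.
\end{Thm}

Together, the two methods give an exact count.

\begin{Thm}\label{T3}
Let $V\in C^2(\R^3)$ satisfy \textup{(V)}, and let all its critical points be nondegenerate and of index at most one. Let $M>0$ not be a sum $\sum_ak_am(a)$ over the critical points with integers $k_a\ge0$. Then for small $\e$ the positive solutions of \eqref{eq} with $\int u^2\le M\e^3$ are exactly the $u_{\e,\ba}$ for which $\sum_jm(a_j)<M$ and no minimum point is repeated. Their number is the number of such unordered tuples $\ba$.
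\end{Thm}

\begin{Rem}
The uniqueness assertions of \cite[Theorems 1.1 and 1.2]{LPW} are the case of Theorem \ref{T2}(2) in which no point is repeated. For a double well with two minima and one saddle, that case covers seven solutions. Theorem \ref{T3} shows that, for large $M$, there are exactly three solutions with one peak and exactly four with any given number $k\ge2$ of peaks. Theorem \ref{T2} also shows that one nondegenerate critical point of positive index makes the number of positive solutions tend to infinity as $\e\to0$.
\end{Rem}

\begin{Rem}
Clusters at a local maximum, and the scale $\e^{1/3}$, appear in \cite{WW}. For the nonlinear Schr\"odinger equation, Kang and Wei \cite{KW} found clusters at maxima and excluded them at nondegenerate minima, and D'Aprile and Ruiz \cite{DR} found clusters at saddles. See \cite{RV} for a repulsive Coulomb term. We do not determine the exact number of solutions in case \textup{(3)}, where the equation $\nabla\F=0$ contains the problem of central configurations with equal masses. We also do not know whether Theorem \ref{T1} holds when $a$ is merely the only critical point.
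\end{Rem}

The difficulty in Theorem \ref{T1} is that a solution could have an unbounded number of peaks, whose total potential is not small. We consider the outermost point where the gravitational potential nearly reaches $V$, and move planes \cite{GNN} in a cone of directions there. De Figueiredo, Lions and Nussbaum \cite{DLN} used such cones near the boundary of a convex domain. Here there is no boundary, and $V$ is monotone only in a cap, so the comparison holds only up to an error. The identity $\int u^2\nabla V=0$ forces some mass to lie far from the cap, and the attraction of this mass dominates the error. Theorem \ref{T2} combines a local Pohozaev identity, as in \cite{LPW}, with a Lyapunov--Schmidt reduction \cite{AM,WW}. In case (2) we use the convexity argument for Moulton's theorem \cite{Mou} on collinear configurations.

Section 2 contains the basic estimates, and Section 3 proves Theorem \ref{T1}. Section 4 expands the reduced energy, and Section 5 proves Theorems \ref{T2} and \ref{T3}. Two technical estimates are in the Appendix. The letters $c,C$ denote positive constants independent of $\e$. We write $B_r=B_r(0)$ and $f^\pm=\max(\pm f,0)$, and omit the index of a sequence.

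\section{The basic estimates}

Let $u$ be a positive solution of \eqref{eq}. Put $v(x)=u(\e x)$ and $V_\e(x)=V(\e x)$. Then
\begin{equation}\label{v}
-\Delta v=Wv,\qquad W:=\psi-V_\e,\qquad\psi:=\Phi[v^2],\qquad-\Delta\psi=\tfrac12v^2.
\end{equation}
Hardy's inequality gives $\|\Phi[fg]\|_\infty\le C\|f\|_{H^1}\|g\|_{H^1}$. By elliptic regularity $v$ and $\psi$ are $C^2$, and both vanish at infinity. Since $\int Wv^2=\int|\nabla v|^2$, the function $W$ is positive somewhere. Testing \eqref{v} with $\varphi^2/v$ for $\varphi\in C_c^\infty$, and using density, we get
\begin{equation}\label{pos}
\int W\varphi^2\le\int|\nabla\varphi|^2\qquad\text{for all }\varphi\in H^1(\R^3).
\end{equation}
Splitting the integral which defines $\psi$ gives
\begin{equation}\label{split}
\psi(x)\le r^2\sup_{B_r(x)}v^2+\frac1r\int v^2\qquad\text{for all }r>0.
\end{equation}
Testing with $\chi\nabla v$, $\chi\in C_c^\infty$, gives the local Pohozaev identity
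\begin{equation}\label{poh}
\int\chi v^2\nabla W=\int\big[(|\nabla v|^2-Wv^2)\nabla\chi-2(\nabla\chi\cdot\nabla v)\nabla v\big].
\end{equation}

\begin{Prop}\label{univ}
There is $C_0$, depending only on $\inf V$ and $\sup V$, such that for all $\e>0$ every positive solution satisfies
\[
v+|\nabla v|+\psi\le C_0\quad\text{in }\R^3,\qquad\int v^2\ge1/C_0.
\]
\end{Prop}

\begin{proof}
Fix $x$. A cutoff function in \eqref{pos} gives $\int_{B_3(x)}\psi\le C$. Testing $-\Delta\psi=v^2/2$ with a cutoff function then gives $\int_{B_2(x)}v^2\le C$.

Write $\psi=\Phi[v^2\mathbf 1_{B_2(x)}]+h$. The first term is bounded in $L^2(B_1(x))$ because $|\cdot|^{-1}\in L^2_{loc}$. The function $h$ is harmonic in $B_2(x)$ and $0\le h\le\psi$, so $h\le C$ in $B_1(x)$ by the mean value property. Thus $\|W\|_{L^2(B_1(x))}\le C$. As $2>3/2$, the local boundedness theorem \cite[Theorem 4.1]{HL} yields $v(x)\le C\|v\|_{L^2(B_1(x))}\le C$.

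The same splitting now bounds $\psi$, and interior estimates bound $\nabla v$. The last assertion follows from $\max\psi\ge V_0$ and \eqref{split} with a small $r$.
\end{proof}

\begin{Prop}\label{dec}
Let $u_\e$, $\e\to0$, be a sequence of positive solutions such that the measures $\e^{-3}u_\e^2dx$ are bounded and tight. Along a subsequence there are $k\ge1$ and points $\xi_j=\xi_{j,\e}$, with $\e\xi_j\to a_j\in\R^3$ and $|\xi_i-\xi_j|\to\infty$ for $i\ne j$, such that
\begin{equation}\label{dec1}
\Big\|v-\sum_{j=1}^kU_{a_j}(\cdot-\xi_j)\Big\|_{H^1}\to0,\qquad v+|\nabla v|\le C\sum_{j=1}^ke^{-c|x-\xi_j|}.
\end{equation}
In particular, the subsequence concentrates at $(a_1,\dots,a_k)$.
\end{Prop}

\begin{proof}
Since $W$ and $\int v^2$ are bounded, $v$ is bounded in $H^1$. By \eqref{split} with a large $r$, $\max v\ge c$.

Let $\xi=\xi_\e$ be any points with $\liminf v(\xi)>0$. The gradient bound and tightness show that $\e\xi$ is bounded. Along a subsequence $\e\xi\to a$ and $v(\cdot+\xi)\to v_\infty\not\equiv0$ in $C^1_{loc}$. The contribution of $\{|x-y|>r\}$ to $\psi(x)$ is at most $C/r$, so $\psi(\cdot+\xi)\to\Phi[v_\infty^2]$ locally uniformly. By the strong maximum principle and Theorem A, $v_\infty=U_a$ after a fixed shift of $\xi$.

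Repeat this as long as some subsequence has such points at diverging distance from those already chosen. Each profile has mass at least $\int Q_{V_0}^2$, so the process ends after $k\ge1$ steps. Then $v$ is uniformly small outside $\bigcup_jB_L(\xi_j)$ for large $L$ and small $\e$. By \eqref{split}, $W\le-V_0/2$ there once $L$ is large enough.

Comparison with $C\sum_je^{-\sqrt{V_0/2}\,|x-\xi_j|}$ and interior gradient estimates give the pointwise bound in \eqref{dec1}. Together with the local convergence, it gives the convergence in $H^1$.
\end{proof}

From now on $\chi_0$ is a smooth radial cutoff function, equal to $1$ on $B_{1/8}$ and supported in $B_{1/4}$.

\begin{Prop}\label{loc}
In Proposition \ref{dec}, suppose that $V$ is $C^2$ near each $a_j$. Then
\begin{equation}\label{loc1}
|\xi_i-\xi_j|\ge c\,\e^{-2/3}\quad(i\ne j),\qquad|\nabla V(\e\xi_j)|\le C\e^{1/3}.
\end{equation}
Thus the $a_j$ are critical points. If they are nondegenerate, then along a subsequence $\big(\e^{-1/3}(\e\xi_j-a_j)\big)_j$ converges to a critical point $y\in Y$ of $\F$.
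\end{Prop}

\begin{proof}
Let $d$ be the smallest of the numbers $\e^{-2/3}$ and $|\xi_i-\xi_j|$, $i\neq j$, so that $d\to\infty$. Put $\chi_i=\chi_0((\cdot-\xi_i)/d)$, $\rho_i=\chi_iv^2$ and $M_i=\int\rho_i$. By \eqref{dec1}, $M_i\to m(a_i)$ and $\int|x-\xi_i|\rho_i\le C$. Also $v^2-\sum_i\rho_i=O(e^{-cd})$ in $L^1\cap L^\infty$. Hence \eqref{poh} with $\chi=\chi_i$ gives
\[
\int\rho_i\nabla V_\e+\frac1{8\pi}\sum_j\iint\rho_i(x)\rho_j(z)\frac{x-z}{|x-z|^3}\,dx\,dz=O(e^{-cd}).
\]
The term $j=i$ vanishes by antisymmetry. In the other terms we replace $x$ by $\xi_i$ and $z$ by $\xi_j$. Since $\e^2\le d^{-3}$, we obtain
\begin{equation}\label{force}
\e M_i\nabla V(\e\xi_i)+\sum_{j\ne i}\frac{M_iM_j}{8\pi}\frac{\xi_i-\xi_j}{|\xi_i-\xi_j|^3}=O(d^{-3}).
\end{equation}

Suppose that $\e^2d^3\to0$ along a subsequence. We may assume that $d=|\xi_1-\xi_2|$, and that $|\xi_j-\xi_1|/d$ is bounded for $j$ in a set $J$ and diverges for $j\notin J$. Let $\bar\xi=\sum_JM_i\xi_i/\sum_JM_i$. Multiply \eqref{force} by $\xi_i-\bar\xi$ and sum over $i\in J$. Since $\nabla V(\e\xi_i)=\nabla V(\e\bar\xi)+O(\e d)$, the terms with $V$ contribute $O(\e^2d^2)=o(1/d)$. The terms with $j\notin J$ also contribute $o(1/d)$. Therefore
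\[
\sum_{i,j\in J,\ i<j}\frac{M_iM_j}{|\xi_i-\xi_j|}=o(1/d),
\]
which is false because $1,2\in J$. So $d\ge c\e^{-2/3}$, and \eqref{force} gives the rest of \eqref{loc1}.

In the nondegenerate case, \eqref{loc1} keeps the rescaled points in a compact subset of $Y$. Dividing \eqref{force} by $2\e^{4/3}$ and passing to the limit gives $\nabla\F(y)=0$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

For $\eta\in(0,1)$ and a positive solution $v$ of \eqref{v}, set
\[
R=R_\eta(v)=\max\{|x|:\psi(x)\ge(1-\eta)V_\e(x)\}.
\]
The maximum is over a nonempty compact set. Outside $B_R$ we have $W\le-\eta V_0$, so the maximum principle gives
\begin{equation}\label{decay}
v(x)\le C_0e^{-\sqrt{\eta V_0}\,(|x|-R)}\qquad\text{for }|x|\ge R.
\end{equation}

\begin{Prop}\label{conf}
\textup{(a)} Under \textup{(V)} there is $\eta$ such that $R_\eta(v)\le2r_0/\e$ for small $\e$ and all positive solutions.

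\textup{(b)} Under the hypotheses of Theorem \ref{T1} with $a=0$, there are $\eta$ and $C$ such that $R_\eta(v)\le C$ for small $\e$ and all positive solutions.
\end{Prop}

\begin{proof}
In case (b) the matrix $D^2V(0)$ is positive definite. After decreasing $c_0$, we then have on all of $\R^3$
\begin{equation}\label{glob}
x\cdot\nabla V\ge c_0|x||\nabla V|,\qquad c|x|e^{-(\alpha+1)|x|}\le|\nabla V|\le C|x|e^{\alpha|x|}.
\end{equation}
In both cases put $\gamma=c_0/6$ and $\beta=\gamma^2/100$. The constants $C_1,C_2$ below depend only on $\beta$ and $C_0$, and $\eta$ is fixed in Step 4 in terms of $\beta$, $C_2$ and $V_0$. The generic constants $c,C$ may depend on $\eta$.

If the assertion fails, there is a sequence of solutions with $\e\to0$ and $R\to\infty$, and with $\e R>2r_0$ in case (a). Choose $p$ with $|p|=R$ and $\psi(p)\ge(1-\eta)V_\e(p)$. Put $\nu_0=p/R$ and $D=B_{\gamma R}(p)$. For $x\in D$ we have $R/2\le|x|\le2R$ and $|x/|x|-\nu_0|\le2\gamma$. Hence
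\begin{equation}\label{mono}
\partial_\nu V_\e\ge\frac{c_0}2|\nabla V_\e|\quad\text{in }D,\qquad\text{if }|\nu|=1,\ |\nu-\nu_0|\le\gamma.
\end{equation}
By \eqref{decay},
\begin{equation}\label{tail}
\int_{|x|\ge(1+\beta)R}v^2\le Ce^{-cR}.
\end{equation}

\smallskip
\noindent\textbf{Step 1. Some mass lies outside $D$.}
Let $A=B_{(1+\beta)R}\setminus D$ and $\mu=2(\alpha+1)\e+1/R$, so that $\mu\to0$. We claim that
\begin{equation}\label{mass}
\int_Av^2\ge ce^{-3\mu R}.
\end{equation}
Let $\kappa=\inf_D\partial_{\nu_0}V_\e$. In case (a), $\kappa\ge c\e e^{-2\alpha\e R}$ and $|\nabla V_\e|\le C\e e^{\alpha\e|x|}$. In case (b), \eqref{glob} gives $\kappa\ge c\e^2Re^{-2(\alpha+1)\e R}$ and $|\nabla V_\e|\le C\e^2|x|e^{\alpha\e|x|}$. So in both cases
\[
|\nabla V_\e(x)|\le C\kappa e^{\mu(R+|x|)}\qquad\text{in }\R^3.
\]
In particular $v^2\nabla V_\e\in L^1$, by \eqref{decay}. Let $\chi\to1$ in \eqref{poh}. Since $\int v^2\nabla\psi=0$ by antisymmetry, we get $\int v^2\partial_{\nu_0}V_\e=0$. With \eqref{decay}, this implies
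\[
\int_Dv^2\le\frac1\kappa\int_{\R^3\setminus D}|\nabla V_\e|v^2\le Ce^{3\mu R}\int_Av^2+Ce^{-cR}.
\]
Now \eqref{mass} follows from \eqref{tail} and $\int v^2\ge1/C_0$.

\smallskip
\noindent\textbf{Step 2. Moving planes with an error.}
Let $|\nu|=1$, $|\nu-\nu_0|\le\beta$ and $(1-2\beta)R\le t\le(1+\beta)R$. Set
\[
\tau(x)=x\cdot\nu-t,\quad\Sigma=\{\tau>0\},\quad x^*=x-2\tau(x)\nu,\quad N=\Sigma\cap B_{(1+2\beta)R}.
\]
Write $f^*(x)=f(x^*)$, $w=v^*-v$ and $\omega(t)=\|w^-\|_{L^2(\Sigma)}$. Note that $w^-\le v$. We claim that, uniformly in $\nu$ and $t$,
\begin{equation}\label{mp}
\omega(t)\le Ce^{-cR}.
\end{equation}

We begin with the geometry. If $|x|\le(1+2\beta)R$ and $x\cdot\nu\ge(1-3\beta)R$, then $|x-R\nu|^2\le16\beta R^2$, and so $|x-p|<\gamma R/2$. Also $|x-x^*|\le8\beta R$ on $N$. Hence the segment $[x^*,x]$ lies in $D$ for $x\in N$, and \eqref{mono} gives
\begin{equation}\label{VV}
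V_\e^*\le V_\e\quad\text{in }N.
\end{equation}
It also follows that $\tau\le-\beta R$ on $A$, and that the reflected set $A^*$ lies in $\Sigma\setminus N$.

For $x\in\Sigma$ we have $\psi^*(x)-\psi(x)=\int_\Sigma G(x,y)f(y)dy$, where $f=(v^*)^2-v^2$ and
\[
8\pi G(x,y)=\frac1{|x-y|}-\frac1{|x^*-y|}=\frac{4\tau(x)\tau(y)}{|x-y||x^*-y|(|x-y|+|x^*-y|)}.
\]
Thus $0\le G\le\tau(x)|x-y|^{-2}$ on $\Sigma\times\Sigma$. On $N\times A^*$ both distances are at most $3R$, so $G\ge c\tau(x)R^{-2}$ there. By \eqref{tail} and \eqref{mass}, $\int_{A^*}f^+\ge ce^{-3\mu R}$. Since $f^-\le2C_0w^-\le C$, splitting at $|x-y|=r$ gives
\[
\int_\Sigma\frac{f^-(y)}{|x-y|^2}dy\le C\inf_{r>0}\big(r+r^{-1/2}\omega(t)\big)\le C\omega(t)^{2/3}.
\]
Together with \eqref{VV}, these estimates yield
\[
W^*-W\ge\big(2\sigma-C'\omega(t)^{2/3}\big)\tau\quad\text{in }N,\qquad\sigma:=c'R^{-2}e^{-3\mu R},
\]
with fixed $c',C'>0$. Put $\omega_0=(\sigma/C')^{3/2}$. Both $\sigma$ and $\omega_0$ are of size $e^{-o(R)}$.

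Suppose now that $\omega(t)\le\omega_0$, so that $W^*-W\ge\sigma\tau$ in $N$. Take $\chi\in C_c^\infty(B_{(1+2\beta)R})$ with $\chi=1$ on $B_{(1+\beta)R}$ and $|\nabla\chi|\le1$. Let
\[
\varphi=\chi w^-\mathbf 1_\Sigma\in H^1_0(N),\qquad q=\int(|\nabla\varphi|^2-W\varphi^2).
\]
Test the equation $-\Delta w-Ww=(W^*-W)v^*$ with $-\chi\varphi$. The right side gives a nonpositive term, so \eqref{tail} implies
\[
q\le\int_\Sigma|\nabla\chi|^2(w^-)^2\le Ce^{-cR}.
\]
On the other hand, \eqref{pos} also holds for $W^*$. Therefore $q\ge\int(W^*-W)\varphi^2\ge\sigma\int\tau\varphi^2$. Poincar\'e's inequality in the slab $\{0<\tau<h\}$ gives
\[
\int\varphi^2\le h^2\int|\nabla\varphi|^2+\frac1h\int\tau\varphi^2\le h^2\Big(q+C_0\int\varphi^2\Big)+\frac q{h\sigma}.
\]
With $h^2=1/(2C_0)$ we obtain $\int\varphi^2\le Cq/\sigma$. By \eqref{tail} again, $\omega(t)\le Ce^{-cR}$ with a smaller $c$.

We have shown that, for large $R$, the inequality $\omega(t)\le\omega_0$ implies $\omega(t)\le Ce^{-cR}\le\omega_0/2$. The function $\omega$ is continuous, and $\omega((1+\beta)R)\le\omega_0$ by \eqref{tail}. This proves \eqref{mp} on the whole interval.

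\smallskip
\noindent\textbf{Step 3. The solution is small near $p$.}
The function $w^-\mathbf 1_\Sigma$ is Lipschitz with constant $2C_0$. So \eqref{mp} implies $w\ge-Ce^{-cR}$ in $\Sigma$, again with a smaller $c$. Let $x\in B_{\beta R/2}(p)$, $|\nu-\nu_0|\le\beta$ and $0<r<\beta R$. The value $t=x\cdot\nu-r/2$ is admissible, and it gives $v(x-r\nu)\ge v(x)-Ce^{-cR}$. Integrating over this cone, we find
\[
C_0\ge\psi(x)\ge\frac{\beta^4R^2}{16}\big[(v(x)-Ce^{-cR})^+\big]^2.
\]
Hence, far along the sequence,
\begin{equation}\label{small}
v\le C_1/R\quad\text{in }B_{\beta R/2}(p).
\end{equation}
So $\hat\psi(z)=\psi(p+Rz)$ satisfies $|\hat\psi|\le C_0$ and $|\Delta\hat\psi|\le C_1^2$ in $B_{\beta/2}$. By interior $C^{1,1/2}$ estimates,
\begin{equation}\label{taylor}
|\nabla\hat\psi(0)|\le C_2,\qquad|\hat\psi(z)-\hat\psi(0)-\nabla\hat\psi(0)\cdot z|\le C_2|z|^{3/2}\quad\text{for }|z|\le\beta/4.
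\end{equation}

\smallskip
\noindent\textbf{Step 4. The contradiction.}
The identity $2p\cdot(p-y)=|p-y|^2+R^2-|y|^2$ gives
\[
-\nu_0\cdot\nabla\hat\psi(0)=-p\cdot\nabla\psi(p)\ge\frac12\psi(p)-\frac1{16\pi}\int_{|y|>R}\frac{|y|^2-R^2}{|p-y|^3}v^2(y)dy.
\]
The last integral tends to zero. Indeed, the region $|y|>R+\sqrt R$ contributes $o(1)$ by \eqref{decay}. In the remaining shell, $|y|^2-R^2\le3R\min(|p-y|,\sqrt R)$. Its part with $|p-y|\le R^{7/8}$ contributes $O(R^{-1/8})$ by \eqref{small}, and the rest contributes $O(R^{-1/4}\psi(p))$.

Fix $s\in(0,\beta/8]$ with $4C_2\sqrt s\le V_0/8$, and let $\eta=s/8$. Suppose that $|z+s\nu_0|\le s^{3/2}$. Then $-z/|z|$ is within $\gamma$ of $\nu_0$, so $V_\e(p+Rz)\le V_\e(p)$ by \eqref{mono}. By \eqref{taylor},
\begin{align*}
W(p+Rz)&\ge\Big(1+\frac s2\Big)\psi(p)-4C_2s^{3/2}-V_\e(p)-o(1)\\
&\ge\Big[\Big(1+\frac s2\Big)\Big(1-\frac s8\Big)-1\Big]V_\e(p)-\frac{sV_0}8-o(1)\ \ge\ \frac{sV_0}8-o(1).
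\end{align*}
Thus $W\ge sV_0/16$ on a ball of radius $s^{3/2}R\to\infty$. The first Dirichlet eigenfunction of this ball violates \eqref{pos}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
We may take $a=0$. By Proposition \ref{conf}(b) and \eqref{decay}, all positive solutions satisfy $v\le Ce^{-c|x|}$ for small $\e$. So Proposition \ref{dec} applies to any sequence of them with $\e\to0$, and the points $\xi_j$ are bounded. This forces $k=1$ and $a_1=0$.

Hence every such sequence concentrates at $0$. The conclusion follows from Theorem \ref{T2}(2) with $k=1$, whose proof does not use this section. Existence and local uniqueness in this one-peak case are also in \cite{WW} and \cite{LPW}.
\end{proof}

\section{Precise estimates of the reduced energy}

Fix $\ba$ as in Theorem \ref{T2}. Let $\mathfrak S$ be the group of permutations of the indices which preserve $\ba$. It acts freely on $Y$. Give $H=H^1(\R^3)$ the inner product $\langle f,g\rangle=\int(\nabla f\cdot\nabla g+V_\e fg)$, with norm $\|\cdot\|$, and identify $H$ with its dual. The solutions of \eqref{v} are the critical points of
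\[
I(v)=\frac12\|v\|^2-\frac14\int\Phi[v^2]v^2.
\]
This is a polynomial of degree four on $H$, with coefficients bounded uniformly in $\e$.

Put $\delta=\e^{1/3}$. To $y\in Y$ we associate
\[
\xi_j=\frac{a_j+\delta y_j}\e,\qquad\lambda_j=V(\e\xi_j)-\sum_{i\ne j}\frac{m_i}{8\pi|\xi_i-\xi_j|}.
\]
We use both $y$ and $\xi$ as variables, so that $\partial_y=\delta^{-2}\partial_\xi$. In this section and in the Appendix, $y$ ranges over a fixed open set with compact closure in $Y$. The estimates are uniform on that set for small $\e$. We write $C^2_y$ or $C^2_\xi$ when an estimate includes two derivatives in that variable. Since $\nabla V(a_j)=0$,
\begin{equation}\label{lam}
|\xi_i-\xi_j|\ge c\delta^{-2}\quad(i\neq j),\qquad\lambda_j-V(a_j)=O(\delta^2)\ \text{in }C^2_y.
\end{equation}
Define
\[
\tilde Q_\lambda=\chi_0(\delta\,\cdot)Q_\lambda,\qquad\tilde m(\lambda)=\int\tilde Q_\lambda^2,\qquad Z_j=\tilde Q_{\lambda_j}(\cdot-\xi_j),\qquad Z=\sum_jZ_j.
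\]
The $Z_j$ have disjoint supports. By Newton's theorem,
\begin{equation}\label{newton}
\Phi[Z_i^2](x)=\frac{\tilde m(\lambda_i)}{8\pi|x-\xi_i|}\quad\text{on }\operatorname{supp}Z_j,\ j\ne i.
\end{equation}
Let $U_j=U_{a_j}(\cdot-\xi_j)$. For $n=(j,h)$ with $1\le h\le3$, let $T_n=\partial U_j/\partial x^h$, and let $\partial_n$ denote $\partial/\partial\xi_j^h$. The Gram matrix of the $T_n$ tends to a positive diagonal matrix. Moreover $Z=\sum_jU_j+o(1)$ and $\partial_nZ=-T_n+o(1)$ in $H$. Let $E_\xi$ be the orthogonal complement of the $T_n$.

\begin{Prop}\label{red}
There is $\rho>0$ such that the system
\begin{equation}\label{LS}
I'(Z+w)=\sum_nb_nT_n,\qquad w\in E_\xi,
\end{equation}
has exactly one solution with $\|w\|+|b|\le\rho$. It is of class $C^2$ in $\xi$, and it is $O(\delta^4)$ in $C^2_\xi$. Put $\Theta=Z+w$. Then, for a constant $c_\ba$,
\[
F_\e(y):=\delta^{-2}\big(I(\Theta)-c_\ba\big)\longrightarrow\F(y)\quad\text{in }C^2_y.
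\]
Both $\Theta$ and $F_\e$ are invariant under $\mathfrak S$.
\end{Prop}

\begin{proof}
Write $\zeta=(w,b)$ and
\[
\mathcal G(\xi,\zeta)=\Big(I'(Z+w)-\sum_nb_nT_n,\ (\langle w,T_n\rangle)_n\Big).
\]
This is a polynomial in $\zeta$ with coefficients bounded in $C^2_\xi$. By Lemma \ref{A1}, its constant term is $O(\delta^4)$ in $C^2_\xi$. By Lemma \ref{A2}, its linear part has a uniformly bounded inverse. The contraction principle gives a unique zero in a fixed small ball, and $\zeta=O(\delta^4)$. Uniqueness gives the invariance, and the implicit function theorem gives the regularity. Differentiating $\mathcal G=0$, we get
\[
\|\partial_\xi\zeta\|\le C(\delta^4+\|\zeta\|),\qquad\|\partial_\xi^2\zeta\|\le C(\delta^4+\|\zeta\|+\|\partial_\xi\zeta\|+\|\partial_\xi\zeta\|^2).
\]
So $\zeta=O(\delta^4)$ in $C^2_\xi$.

The difference $I(\Theta)-I(Z)$ consists of $\langle I'(Z),w\rangle$ and terms of degree two to four in $w$. It is therefore $O(\delta^8)$ in $C^2_\xi$, and hence $O(\delta^4)$ in $C^2_y$.

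Let $I_j$ be the functional $I$ with $V_\e$ replaced by $V(a_j)$. Put $P_j(z)=\delta^{-2}(V(a_j+\delta z)-V(a_j))$, which tends to $\frac12H_jz\cdot z$ in $C^2_{loc}$. By \eqref{newton},
\[
I(Z)=\sum_jI_j(\tilde Q_{\lambda_j})+\frac{\delta^2}2\sum_j\int P_j(y_j+\delta^2x)\tilde Q_{\lambda_j}^2dx-\frac1{16\pi}\sum_{i<j}\frac{\tilde m(\lambda_i)\tilde m(\lambda_j)}{|\xi_i-\xi_j|}.
\]
The cutoff changes $I_j(Q_\lambda)$, $\int Q_\lambda^2$ and their $\lambda$-derivatives by $O(e^{-c/\delta})$. The smooth function $\lambda\mapsto I_j(Q_\lambda)$ is stationary at $V(a_j)$. So by \eqref{lam} the first sum is $c_\ba+O(\delta^4)$ in $C^2_y$, where $c_\ba=\sum_jI_j(U_{a_j})$.

In the second sum $|\delta^2x|\le\delta$ on the support, so the $j$-th integral tends to $\frac12m_jH_jy_j\cdot y_j$ in $C_y^2$. In the third sum $\tilde m(\lambda_j)\to m_j$ in $C^2_y$. The factor $|\xi_i-\xi_j|^{-1}$ equals $\delta^2|y_i-y_j|^{-1}$ if $a_i=a_j$, and is $O(\delta^3)$ in $C^2_y$ otherwise. This proves the convergence.
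\end{proof}

\begin{Prop}\label{corr}
\textup{(1)} If $\nabla F_\e(y)=0$, then $\Theta(y)$ is a positive solution of \eqref{v}. Its Morse index is $k+\ind D^2F_\e(y)$, and its nullity is that of $D^2F_\e(y)$.

\textup{(2)} Let $v$ be a sequence of solutions with $\|v-Z(y^0_\e)\|\to0$ and $y^0_\e\to y\in Y$. Then $v=\Theta(y_\e)$ for small $\e$, where $\nabla F_\e(y_\e)=0$ and $y_\e\to y$.

\textup{(3)} For small $\e$, $\Theta(y)=\Theta(y')$ implies $y'\in\mathfrak Sy$.
\end{Prop}

\begin{proof}
(1) We have $\partial_l\Theta=-T_l+o(1)$ and $\partial_l[I(\Theta)]=\sum_nb_n\langle T_n,\partial_l\Theta\rangle$. So $\nabla F_\e=0$ if and only if $b=0$, that is, if and only if $I'(\Theta)=0$.

At such a point, differentiating \eqref{LS} gives $I''(\Theta)\partial_l\Theta=\sum_n(\partial_lb_n)T_n$, which is orthogonal to $E_\xi$. Thus the splitting $H=E_\xi\oplus\operatorname{span}\{\partial_l\Theta\}$ is orthogonal for the form $I''(\Theta)$. On $E_\xi$ this form is nondegenerate of index $k$, by Lemma \ref{A2} and $\|w\|\to0$. On the second factor its matrix is $D^2_\xi[I(\Theta)]=\delta^6D^2F_\e$. This gives the index and the nullity.

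To prove positivity, note that $\Phi[\Theta^2]=\sum_j\Phi[U_j^2]+o(1)$ uniformly. So $\Phi[\Theta^2]\le V_0/2$ outside $S=\bigcup_jB_L(\xi_j)$ for a fixed large $L$. Also $|S\cap\{\Theta<0\}|\to0$, since $\sum_jU_j\ge c$ on $S$. Testing the equation with $\Theta^-$ gives
\[
\|\Theta^-\|^2=\int\Phi[\Theta^2](\Theta^-)^2\le\Big(\frac12+C|S\cap\{\Theta<0\}|^{2/3}\Big)\|\Theta^-\|^2.
\]
Hence $\Theta^-=0$, and $\Theta>0$ by the strong maximum principle.

(2) Let $\xi^0$ correspond to $y_\e^0$. The map $\xi\mapsto(\langle v-Z,T_n\rangle)_n$ is $o(1)$ at $\xi^0$. Its derivative is the limiting Gram matrix plus $o(1)+O(|\xi-\xi^0|)$. So it has exactly one zero in a fixed small ball about $\xi^0$, and this zero is $\xi^0+o(1)$. There $(v-Z,0)$ is a small solution of \eqref{LS}. Hence $v=\Theta$ and $b=0$.

(3) Suppose that $\Theta(y)=\Theta(y')=v$ along a sequence $\e\to0$. Then
\[
\sum_jU_{a_j}(\cdot-\xi_j)-\sum_jU_{a_j}(\cdot-\xi_j')\to0\quad\text{in }H.
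\]
After a permutation in $\mathfrak S$ we have $\xi'-\xi\to0$. Both points are zeros of the map used in (2), so they coincide.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

Split each $y_j$ along the positive and negative spectral subspaces of $H_j$, and write accordingly $y=y^p+y^n$. Let $Y^n=\{y\in Y:y^p=0\}$. Below, $\sum'$ runs over the pairs $i<j$ with $a_i=a_j$.

\begin{Prop}\label{fin}
All critical points of $\F$ lie in $Y^n$. On $Y^n$ we have $\partial_{y^p}\F=0$ and $\partial_{y^p}\partial_{y^n}\F=0$, and $\partial_{y^p}^2\F$ is positive definite. The restriction of $-\F$ to $Y^n$ has compact sublevel sets.
\end{Prop}

\begin{proof}
The splitting is the same for $i$ and $j$ when $a_i=a_j$. Hence
\[
\nabla\F(y)\cdot y^p=\frac12\sum_jm_jH_jy_j^p\cdot y_j^p+\frac1{16\pi}{\sum}'m_im_j\frac{|y_i^p-y_j^p|^2}{|y_i-y_j|^3}\ge c|y^p|^2.
\]
This proves the first assertion. Since $\F$ is even in $y^p$, it also proves the second. On $Y^n$, the function $-\F$ is a positive definite quadratic form plus positive terms which blow up at collisions.
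\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Let $u_\e$ concentrate at $\ba$. The measures $\e^{-3}u_\e^2dx$ are bounded and tight, and their limit determines $\ba$ up to order. So Propositions \ref{dec} and \ref{loc} give \eqref{form} along a subsequence, with $x_{j,\e}=\e\xi_j$ and $\nabla\F(y)=0$.

Let $y$ be a nondegenerate critical point of $\F$. By Proposition \ref{red}, $F_\e$ has exactly one critical point $y_\e$ in a fixed neighbourhood of $y$. It tends to $y$ and is nondegenerate, with the same index as $y$. By Proposition \ref{corr}(1), $\Theta(y_\e)$ gives a positive solution which satisfies \eqref{form} and has the stated index and no kernel. By Proposition \ref{corr}(2), every sequence satisfying \eqref{form} with this $y$ eventually coincides with it. It remains to prove the three cases.

\smallskip
\noindent\textbf{Case (1).} If a minimum point is repeated, then $Y^n$ is empty. So $\F$ has no critical point, and no sequence concentrates at $\ba$.

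\smallskip
\noindent\textbf{Case (2).} For $y\in Y^n$, the $y_j$ attached to a repeated point lie on a line. A component of $Y^n$ is obtained by fixing their order on each of these lines. So the components are convex, and $\mathfrak S$ permutes them transitively.

On a component, $-\F$ is a positive definite quadratic form plus convex functions. By Proposition \ref{fin}, $\F$ therefore has exactly one $\mathfrak S$-orbit of critical points. They are nondegenerate, of index $\dim Y^n=\sum_j\ind(a_j)$. Let $u_{\e,\ba}$ be the corresponding family.

If a sequence concentrating at $\ba$ differed from $u_{\e,\ba}$ infinitely often, a subsequence of those terms would satisfy \eqref{form}. This contradicts the uniqueness proved above.

\smallskip
\noindent\textbf{Case (3).} Now $Y^n\ne\emptyset$, and some repeated point has index at least two. Two of the $y_j$ attached to it can be exchanged along a path in $Y^n$. This path projects to a loop $\Gamma$ in the manifold $Y^n/\mathfrak S$. The loop is not contractible, since its lift is not closed.

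Fix $\ell>\max_\Gamma(-\F)$, and let $K=\{y\in Y^n:-\F\le\ell+1\}$, a compact set. Apply Propositions \ref{fin} and \ref{red} with $y^n$ near $K$ and a small fixed $r$. For small $\e$, the function $y^p\mapsto F_\e(y^n+y^p)$ has positive definite Hessian on $\{|y^p|\le r\}$. It has a unique minimum point $h_\e(y^n)$ there, and $h_\e\to0$ uniformly. The map $h_\e$ is $C^1$ and equivariant. So
\[
g_\e(y^n)=-F_\e\big(y^n+h_\e(y^n)\big)
\]
is invariant, has a $C^1$ gradient, and tends to $-\F$ uniformly on $K$. Its critical points give critical points of $F_\e$.

The set $K_\e=\{y\in K:g_\e\le\ell\}/\mathfrak S$ is compact, contains $\Gamma$ and lies in the interior of $K/\mathfrak S$. The negative gradient flow of $g_\e$ preserves it. Suppose that it contained only one critical point. This would be the unique minimum point, and the flow would carry $K_\e$ into a coordinate ball about it in finite time. Then $\Gamma$ would be contractible, which is false.

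So $F_\e$ has two different orbits of critical points in a fixed compact subset of $Y$. By Proposition \ref{corr}(1) and (3), they give two different positive solutions, and both concentrate at $\ba$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
By (V) and nondegeneracy, $V$ has finitely many critical points. So there are finitely many tuples as in the statement. For small $\e$ the corresponding solutions $u_{\e,\ba}$ are distinct and satisfy the mass bound.

Suppose that there are further solutions with $\int u_\e^2\le M\e^3$ along a sequence $\e\to0$. By Proposition \ref{conf}(a) and \eqref{decay}, the measures $\e^{-3}u_\e^2dx$ are tight. By Propositions \ref{dec} and \ref{loc}, a subsequence concentrates at a tuple $\ba$ of critical points with $\sum_jm(a_j)\le M$. The inequality is strict by the choice of $M$. By Theorem \ref{T2}(1), no minimum point is repeated. By Theorem \ref{T2}(2), $u_\e=u_{\e,\ba}$ for small $\e$, a contradiction.
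\end{proof}

\appendix
\section{Estimates of the approximate solution}

\begin{Lem}\label{A1}
We have $I'(Z)=O(\delta^4)$ in $C^2_\xi$, with values in $H$.
\end{Lem}

\begin{proof}
By \eqref{newton}, $-\Delta Z+V_\e Z-\Phi[Z^2]Z=\sum_j(r_j+f_jZ_j)$, where
\begin{gather*}
r_j=-\Delta Z_j+\lambda_jZ_j-\Phi[Z_j^2]Z_j,\\
f_j(x)=V(\e x)-V(\e\xi_j)-\frac1{8\pi}\sum_{i\ne j}\Big(\frac{\tilde m(\lambda_i)}{|x-\xi_i|}-\frac{m_i}{|\xi_j-\xi_i|}\Big).
\end{gather*}
The term $r_j$ comes only from the cutoff. It is $O(e^{-c/\delta})$ in $L^2$, together with two $\xi$-derivatives.

For $|x-\xi_j|\le1/\delta$ we have $\e|\nabla V(\e x)|\le C\delta^4$, and $|x-\xi_i|\ge c\delta^{-2}$ for $i\neq j$. By \eqref{lam}, $\tilde m(\lambda_i)-m_i=O(\delta^2)$, $\partial_\xi\lambda_i=O(\delta^4)$ and $\partial^2_\xi\lambda_i=O(\delta^6)$. Hence on this ball
\[
|f_j|\le C\delta^4(1+|x-\xi_j|),\qquad|\partial_\xi f_j|+|\partial_\xi^2f_j|\le C\delta^4.
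\]
Since $Z_j$ and its first two $\xi$-derivatives are $O(e^{-c|x-\xi_j|})$, the lemma follows.
\end{proof}

\begin{Lem}\label{A2}
Let $\Pi$ be the orthogonal projection onto $E_\xi$. The operator $\Pi I''(Z)$ on $E_\xi$ has a uniformly bounded inverse and Morse index $k$.
\end{Lem}

\begin{proof}
We have $\langle I''(Z)w,w\rangle=\|w\|^2-\mathcal B_Z(w)$, where
\[
\mathcal B_Z(w)=\int\Phi[Z^2]w^2+2\int\Phi[Zw]Zw.
\]
Let $\|w\|_j^2=\int(|\nabla w|^2+V(a_j)w^2)$. The form $\mathcal B_{U_{a_j}}$ is compact relative to this norm, and $U_{a_j}$ is an eigenfunction with eigenvalue $3$. By Theorem A this eigenvalue is simple and is the only one above $1$, and the eigenspace of $1$ is spanned by the derivatives of $U_{a_j}$. So there is $c_1\in(0,1)$ with $\mathcal B_{U_{a_j}}\le(1-c_1)\|\cdot\|_j^2$ on the orthogonal complement of these four functions.

Let $E'=\{w\in E_\xi:\langle w,U_j\rangle=0\text{ for all }j\}$. Take any sequence $\e\to0$, any $y$ in the fixed set, and $w\in E'$ with $\|w\|=1$. Along a subsequence $w(\cdot+\xi_j)\rightharpoonup w_j$. Each $w_j$ lies in the complement just described. Lower semicontinuity on disjoint balls gives $\sum_j\|w_j\|_j^2\le1$.

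The function $\Phi[U_{a_j}^2]$ vanishes at infinity, and $(Z_jw)(\cdot+\xi_j)\to U_{a_j}w_j$ in $L^{6/5}$. By the Hardy--Littlewood--Sobolev inequality and $|\xi_i-\xi_j|\to\infty$,
\[
\mathcal B_Z(w)\to\sum_j\mathcal B_{U_{a_j}}(w_j)\le1-c_1.
\]
Hence $I''(Z)\ge c_1/2$ on $E'$ for small $\e$.

Finally, the $U_j$ are asymptotically orthogonal to each other and to the $T_n$, and the equation of $U_{a_j}$ gives $I''(Z)U_j=-2U_j+o(1)$. So in the orthogonal splitting $E_\xi=\operatorname{span}\{\Pi U_j\}\oplus E'$ the operator is block diagonal up to $o(1)$. One block is $-2\,\mathrm{Id}$ in dimension $k$, and the other is at least $c_1/2$.
\end{proof}

\end{document}
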